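# Entanglement Generated by a Classical Cavity Drive: Beyond the Dressed Coherent State

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classically driven cavity that is dispersively coupled to a qubit is usually described by a dressed coherent state or, more accurately, by a dressed squeezed state. We construct the driven state with proven error estimates in $\lambda=g/\Delta$, at any fixed ratio of the photon number $\bar n$ to the critical photon number $n_{\rm crit}$. The best dressed coherent state has infidelity of order one, and the best dressed squeezed state has infidelity at least of order $\lambda^2$. The state given here reaches $O(\lambda^4)$ for square pulses, and any order for smooth pulses. It yields a closed formula for the concurrence, which extends to multilevel qubits and to counter-rotating coupling. For a two-level qubit we also prove two exact results, valid for all $g$ and $\Delta$. First, the only unentangled evolutions are a family of stationary states driven at the bare cavity frequency. Second, the infimum over all drives of the time-integrated concurrence needed to reach such a state from the vacuum is $[(1+\bar n/n_{\rm crit})^{1/4}-1]/g$.

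---

The Jaynes-Cummings Hamiltonian [1] is the basic model of a two-level system exchanging energy with a quantized field, and it underlies both cavity and circuit quantum electrodynamics. Most circuit experiments operate in the dispersive regime, where the coupling $g$ is much smaller than the qubit-cavity detuning $\Delta$. The qubit is then measured by driving the cavity with a classical tone [2]. Fast measurement often requires photon numbers comparable to $n_{\rm crit}=\Delta^2/4g^2$, where the dispersive Hamiltonian no longer applies.

Govia and Wilhelm [3] showed within the dispersive approximation that such a drive produces, in the lab frame, the dressed coherent state of Ref. [4], and they pointed out that this state is entangled. Khezri, Mlinar, Dressel and Korotkov [5] found that the nonlinearity inherited from the qubit shears it into a dressed squeezed state, and they tested the accuracy of this description numerically (see also Ref. [6]). They also showed that both dressed states are nearly product states at large photon number. Nesterov and Pechenezhskiy [7] found that the purity loss of a dressed coherent state begins at sixth order in the coupling.

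These statements about entanglement concern the model states. They do not determine the entanglement of the state that the drive actually creates, because the error of each model can be as large as the entanglement itself. They also leave open whether a better pulse could avoid entanglement altogether. In this paper we answer both questions. We construct the driven state to arbitrary order, compute its concurrence, and find the exact minimum of the entanglement generated while the cavity is loaded into an unentangled stationary state.

Several ingredients come from earlier work. Our expansion adapts Hagedorn's wave packet method for the Born-Oppenheimer approximation [8], and it uses a displaced-frame limit of the kind studied in Ref. [9]. The link between the purity of an adiabatically slaved qubit and the quantum metric appears in Ref. [10]. Unentangled eigenstates of the resonantly driven Jaynes-Cummings model were found by Alsing, Guo and Carmichael [11], and their adiabatic preparation was proposed by Chen, Konstantinov and Mølmer [12]. Their extension to nonzero detuning is straightforward. What we add is that no other unentangled evolution exists, and the sharp cost of reaching them.

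Section I introduces the system and the measure of entanglement. Section II derives the driven state and its concurrence, and compares it with the dressed coherent and squeezed states. Section III contains the exact results, section IV discusses applications, and section V concludes.

## I. THE PHYSICAL SYSTEM

We consider a lossless cavity coupled to an atom with finitely many levels $|k\rangle$. In the frame rotating at the bare cavity frequency $\omega_{\rm c}$, with $\hbar=1$,

$$H(t)=\Delta K_0+g\,(aL^\dagger+a^\dagger L)+\epsilon(t)a^\dagger+\epsilon^*(t)a. \tag{1}$$

Here $K_0$ is diagonal with distinct entries, and $L=\sum_k l_k|k-1\rangle\langle k|$ with all $l_k\neq0$. The drive $\epsilon(t)$ is piecewise smooth and includes any detuning of the carrier. The rotating frame is reached by local unitaries, so the entanglement is the same as in the lab frame. We take $g,\Delta>0$ and write $\lambda=g/\Delta$ and $\chi=g^2/\Delta$.

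By a qubit we mean the case $K_0=|e\rangle\langle e|$, $L=\sigma^-$, $\Delta=\omega_{\rm q}-\omega_{\rm c}$. Negative detuning reduces to positive detuning, since complex conjugation followed by $\sigma_z$ maps solutions for $(\Delta,\epsilon)$ to solutions for $(-\Delta,-\epsilon^*)$.

We denote the undriven eigenstates by $\overline{|k,n\rangle}$. For the qubit, the lower ladder is the image of the isometry

$$J|n\rangle=\overline{|g,n\rangle}=\cos\theta_n|g,n\rangle-\sin\theta_n|e,n-1\rangle,\qquad \tan2\theta_n=2\lambda\sqrt n. \tag{2}$$

A dressed coherent state is $J$ applied to a coherent state. A dressed squeezed state is $J$ applied to any pure Gaussian state.

Because $H$ is linear in $a$ and $a^\dagger$, the $m$th term of the Dyson series on a state with at most $n$ photons has norm at most $({\rm const})^m\sqrt{(m+n)!}/m!$. The evolution therefore exists and is unitary. The solutions we consider have finite photon number moments of all orders, which justifies the manipulations below.

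We measure entanglement by the concurrence [13]

$$C=\sqrt{2(1-{\rm Tr}\,\varrho^2)}=2\,\|P_-(\psi\otimes\psi)\|, \tag{3}$$

where $\varrho$ is the reduced state of the atom and $P_-$ antisymmetrizes the two copies of the atom.

We will often need $C$ near a product state. Let $\psi=q\otimes\phi+\delta$, with $\psi$, $q$ and $\phi$ normalized. Let $Q$ and $\Pi$ project onto the complements of $q$ and $\phi$. The term of $P_-(\psi\otimes\psi)$ linear in $\delta$ vanishes when $\delta$ has a factor $q$ or a factor $\phi$. On the range of $Q\otimes\Pi$ it is the isometry $x\otimes y\mapsto\frac12(qx-xq)\otimes(\phi y-y\phi)$. Hence

$$\big|\,C-2\|(Q\otimes\Pi)\delta\|\,\big|\le2\|\delta\|^2. \tag{4}$$

## II. THE DRIVEN STATE

### A. Analytic Derivation

The natural scales of the problem are the time $1/\chi$ and the photon number $n_{\rm crit}$. We therefore set

$$s=\chi t,\qquad \epsilon(t)=g f(s),\qquad 0\le s\le S, \tag{5}$$

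and hold $f$ and $S$ fixed as $\lambda\to0$. Neither is assumed small. A prime denotes $d/ds$. Error terms are uniform in $s$, with constants that depend on $f$, $S$, the atom and the order of the expansion. We call the pulse *smooth* if $f$, extended by zero to $s<0$, is infinitely differentiable. The initial state is $\overline{|k,0\rangle}$, and superpositions follow by linearity.

In a classical cavity field of amplitude $\alpha=z/\lambda$, the atom has the Hamiltonian $\Delta K(z)$, where $K(z)=K_0+zL^\dagger+z^*L$. For $z\ne0$ this matrix is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple for every $z$. Let $E(z)$ be the smooth eigenvalue that continues level $k$, and let $q$ be its normalized eigenvector. Define the reduced resolvent $R=(K-E)^{-1}Q$.

Subscripts on $E$ denote derivatives, so that $E_{z^*}=\langle q|L|q\rangle$. We let the amplitude obey the classical equation

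$$iz'=f+E_{z^*},\qquad z(0)=0, \tag{6}$$

and fix the phase of $q$ along this path by $\langle q|q'\rangle=0$. The coherent photon number is $\bar n=|\alpha|^2=4|z|^2n_{\rm crit}$.

Now write $\psi=e^{-i\Phi}D(\alpha)\Psi$, where $D$ is the displacement operator and $\dot\Phi=\Delta E+2\,{\rm Re}(\epsilon^*\alpha)+{\rm Im}(\alpha^*\dot\alpha)$. The Schrödinger equation becomes, without approximation,

$$i\lambda^2\Psi'=(K-E+\lambda V)\Psi,\qquad V=a(L^\dagger-E_z)+a^\dagger(L-E_{z^*}). \tag{7}$$

By construction $\langle q|V|q\rangle=0$. Inserting $\Psi=\sum_j\lambda^j\Psi_j$ gives

$$(K-E)\Psi_j=i\Psi_{j-2}'-V\Psi_{j-1}, \tag{8}$$

with $\Psi_j=0$ for $j<0$. We split $\Psi_j=q\otimes\phi_j+\Psi_j^\perp$, where $\Psi_j^\perp=Q\Psi_j$. The $Q$ component of Eq. (8) is

$$\Psi_j^\perp=R\,(i\Psi_{j-2}'-V\Psi_{j-1}). \tag{9}$$

The component along $q$ holds automatically at orders 0 and 1. At order $j+2$ it becomes, with the help of Eq. (9),

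$$i\phi_j'=h\phi_j+\langle q|VR\,(i\Psi_{j-1}'-V\Psi_j^\perp)+i\langle q'|\Psi_j^\perp . \tag{10}$$

Here $h=-\langle q|VRV|q\rangle$, and second order perturbation theory for $E(z)$ shows that

$$h=\tfrac12E_{zz}a^2+\tfrac12E_{z^*z^*}a^{\dagger2}+E_{zz^*}a^\dagger a-\langle q|L^\dagger RL|q\rangle . \tag{11}$$

At order zero, $\Psi_0^\perp=0$ and $i\phi_0'=h\phi_0$. The solution is the normalized squeezed vacuum $\phi_0\propto e^{wa^{\dagger2}/2}|0\rangle$, with

$$iw'=E_{z^*z^*}+2E_{zz^*}w+E_{zz}w^2,\qquad w(0)=0. \tag{12}$$

Since $(1-|w|^2)'=-2\,{\rm Im}(E_{z^*z^*}w^*)(1-|w|^2)$, we have $|w|<1$ at all times. Equations (6) and (12) play the role of the evolution equations of Ref. [5].

The higher orders also reduce to finitely many ordinary differential equations. Because $a\phi_0=wa^\dagger\phi_0$, vectors of the form "polynomial in $a^\dagger$ times $\phi_0$" keep this form under $a$, $a^\dagger$, atomic operators and $d/ds$. By induction, the source in Eq. (10) is $\Gamma_j(a^\dagger)\phi_0$ for a polynomial $\Gamma_j$ fixed by lower orders. Then $\phi_j=P_j(a^\dagger)\phi_0$, where

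$$i\partial_sP_j=\nu\,\xi\partial_\xi P_j+\tfrac12E_{zz}\,\partial_\xi^2P_j+\Gamma_j(\xi),\qquad \nu=E_{zz^*}+E_{zz}w. \tag{13}$$

The operator acting on $P_j$ does not raise the degree. This is therefore a finite linear system, with a smooth solution on each interval where $f$ is smooth.

At first order, with $u=RL^\dagger q$ and $v=RLq$, we obtain

$$\Psi_1=\big[\,q\,(c_1a^\dagger+c_3a^{\dagger3})-(wu+v)\,a^\dagger\big]\phi_0, \tag{14}$$

$$ic_3'=3\nu c_3+\gamma_3,\qquad ic_1'=\nu c_1+3E_{zz}c_3+\gamma_1,\qquad c_1(0)=c_3(0)=0, \tag{15}$$

where the sources are defined by

$$\big[\langle q|VRVRV|q\rangle+i\langle q|VR|q'\rangle-i\langle q'|RV|q\rangle\big]\phi_0=(\gamma_1a^\dagger+\gamma_3a^{\dagger3})\phi_0 .$$

We next bound the error. By Eq. (8), the partial sum $\Psi^{[N]}=\sum_{j\le N}\lambda^j\Psi_j$ satisfies

$$(K-E+\lambda V-i\lambda^2\partial_s)\Psi^{[N]}=\lambda^{N+1}(V\Psi_N-i\Psi_{N-1}')-i\lambda^{N+2}\Psi_N'. \tag{16}$$

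The vectors on the right do not depend on $\lambda$ and are bounded on $[0,S]$. By unitarity, $\|\Psi-\Psi^{[N]}\|$ grows by at most $\lambda^{-2}$ times the integrated norm of the right side. This growth is $O(\lambda^{N-1})$. We must add to it the initial mismatch and any jumps of $\Psi^{[N]}$.

The state $\overline{|k,0\rangle}$ is a nondegenerate eigenvector in the finite block with $k$ excitations. With its overlap with $|k,0\rangle$ chosen positive, it is analytic in $\lambda$, and its eigenvalue is $\Delta[E(0)+O(\lambda^2)]$. The undriven solution of Eq. (7) is therefore analytic in $\lambda$, and its Taylor coefficients obey Eq. (8). We use these coefficients for $s<0$, and continue each $\phi_j$ continuously to $s>0$.

For a smooth pulse every $\Psi_j$ is then continuous, so the initial mismatch is $O(\lambda^{N+1})$. For a piecewise smooth pulse, $\Psi_0$ and $\Psi_1$ are still continuous, since Eq. (14) contains no derivative of $z$. Each break point, including $s=0$, then contributes $O(\lambda^2)$. Choosing $N=M+2$ gives our first result,

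$$\boxed{\ \sup_{0\le s\le S}\Big\|\psi-e^{-i\Phi}D(z/\lambda)\sum_{j=0}^M\lambda^j\Psi_j\Big\|=O(\lambda^{M+1}).\ } \tag{17}$$

*This holds for every $M$ if the pulse is smooth, and for $M\le1$ if it is only piecewise smooth, as a square pulse is.*

### B. The Concurrence

Equation (17) with $M=1$ determines the entanglement to leading order. The vector $a^\dagger\phi_0$ is orthogonal to $\phi_0$ and has squared norm $1/(1-|w|^2)$. Equations (4) and (14) therefore give, for every piecewise smooth pulse,

$$\boxed{\ C=2\lambda\,\frac{\|wu+v\|}{\sqrt{1-|w|^2}}+O(\lambda^2).\ } \tag{18}$$

First order perturbation theory gives $u=-Q\partial_zq$ and $v=-Q\partial_{z^*}q$. Thus the mean field only rotates the atom, and the entanglement comes from the response of the atom to the fluctuations about that field.

For a qubit starting in $|g,0\rangle$, define

$$\Omega=\sqrt{1+4|z|^2}=\sqrt{1+\bar n/n_{\rm crit}},\qquad \zeta=\frac{2z}{1+\Omega},\qquad\tan\theta=|\zeta| . \tag{19}$$

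Then $E=(1-\Omega)/2$ and $\Omega=(1+|\zeta|^2)/(1-|\zeta|^2)$. Up to phases, the eigenvectors of $K$ are $q=\cos\theta\,(|g\rangle-\zeta|e\rangle)$ and $p=\cos\theta\,(\zeta^*|g\rangle+|e\rangle)$. We have $R=|p\rangle\langle p|/\Omega$ and

$$\langle p|V|q\rangle=\cos^2\!\theta\,(a-\zeta^2a^\dagger),\qquad \langle p|V|p\rangle=2\cos^2\!\theta\,(\zeta^*a+\zeta a^\dagger). \tag{20}$$

Equations (6) and (12) become

$$iz'=f-\frac z\Omega,\qquad iw'=-\frac{2\cos^4\theta}{\Omega}(w-\zeta^2)(1-\zeta^{*2}w). \tag{21}$$

For the initial state $\overline{|e,0\rangle}$, the vectors $p$ and $q$ exchange roles, and the two terms containing $1/\Omega$ in Eq. (21) change sign. The norm $\|wu+v\|$ equals $\cos^2\!\theta\,|w-\zeta^2|/\Omega$ for the ground state and $\cos^2\!\theta\,|1-\zeta^{*2}w|/\Omega$ for the excited state. Using $\cos^4\!\theta\,(1-|\zeta|^4)=1/\Omega$, we find, up to $O(\lambda^2)$,

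$$C_g=\frac{2\lambda}{\Omega^{3/2}}\sinh\rho,\qquad C_e=\frac{2\lambda}{\Omega^{3/2}}\cosh\rho,\qquad \tanh\rho=\left|\frac{w-\zeta^2}{1-\zeta^{*2}w}\right|, \tag{22}$$

each evaluated on its own trajectory.

The quantity $\rho$ is the hyperbolic distance in the unit disk between the actual squeezing $w$ and the value $\zeta^2$ selected by the qubit. A ground state qubit is entangled to the extent that the two differ. An excited qubit has $C_e\ge2\lambda\Omega^{-3/2}-O(\lambda^2)$ for every pulse.

Reference [3] considers a few photons, which corresponds to holding $\epsilon/\chi$ fixed in place of $\epsilon/g$. The leading term of Eq. (22) is then smaller than its stated error, but the higher orders of Eq. (17) resolve it. For a smooth pulse, appendix A shows that

$$C_g(t)=2\lambda^3\left|\int_0^te^{-2i\chi t_1}\,\frac{d\alpha^2}{dt_1}\,dt_1\right|+O(\lambda^4), \tag{23}$$

where $\alpha$ may be computed from the dispersive equation $i\dot\alpha=\epsilon-\chi\alpha$. Each jump $\delta\epsilon$ of the drive adds an error of at most $2\lambda^3|\delta\epsilon|/\chi$.

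For a drive of fixed phase at the shifted resonance $\omega_{\rm c}-\chi$, Eq. (23) reads

$$C_g(t)=2\lambda^3\sqrt{\bar n(t)^2+\Big(2\chi\int_0^t\bar n\,dt_1\Big)^2}+O(\lambda^4). \tag{24}$$

The dressed coherent state has $C=2\lambda^3\bar n$ at this order (appendix B; compare Ref. [7]). It misses the second term of Eq. (24), which dominates for pulses long compared with $1/\chi$. Its entanglement is thus incorrect at leading order even at low photon number.

### C. Comparison with the Dressed Coherent and Squeezed States

We return to the scaling of Eq. (5), with a qubit starting in $|g,0\rangle$. Let $\mathcal F_{\rm coh}$ and $\mathcal F_{\rm sq}$ be the largest squared overlaps of the true state with any dressed coherent state and any dressed squeezed state. Let $\mathcal F_M$ be its squared overlap with the normalized approximation in Eq. (17). That equation and appendix B give

$$\begin{aligned}1-\mathcal F_{\rm coh}&=1-\sqrt{1-|w|^2}+O(\lambda),\\ 1-\mathcal F_{\rm sq}&\ge\frac{6|c_3|^2}{(1-|w|^2)^3}\,\lambda^2-O(\lambda^3),\\ 1-\mathcal F_M&=O(\lambda^{2M+2}).\end{aligned} \tag{25}$$

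The leading coefficients in the first two lines do not vanish identically. From Eq. (20),

$$\gamma_3=\frac{2\cos^6\theta}{\Omega^2}(1-\zeta^{*2}w)(\zeta+\zeta^*w)(w-\zeta^2). \tag{26}$$

For a monochromatic square pulse with $f(0)=f_0\neq0$, Eqs. (15) and (21) give $w=\frac{2i}3f_0^2s^3+O(s^4)$ and $c_3=-\frac12f_0^3s^4+O(s^5)$. Both functions are analytic in $s$ during the pulse, so they vanish only at isolated times.

At all other times during the pulse, no choice of parameters makes the dressed coherent state converge to the true state. Likewise, none brings the infidelity of the dressed squeezed state below order $\lambda^2$. This agrees with the $1/\bar n$ scaling seen numerically for a nonlinear resonator in Ref. [6]. The state $\Psi_0+\lambda\Psi_1$ requires only the two further numbers $c_1$ and $c_3$, and it has infidelity $O(\lambda^4)$.

## III. THE MINIMUM ENTANGLEMENT GENERATED BY A DRIVE

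We now ask how far the entanglement can be reduced by shaping the pulse. This section concerns the qubit and makes no expansion in $\lambda$. Its results hold for all $g>0$ and $\Delta\ge0$.

### A. An Exact Bound

Let $X=ae^{-i\varphi}+a^\dagger e^{i\varphi}$ be any quadrature and $\Sigma$ its standard deviation, so that $\Sigma=1$ in the vacuum. The Heisenberg equation is $\dot X=gY+\text{scalar}$, where $Y=i(\sigma^+e^{i\varphi}-\sigma^-e^{-i\varphi})$ is a Pauli operator. The drive enters only through the scalar, and so

$$\frac{d\Sigma^2}{dt}=2g\,{\rm Cov}(X,Y).$$

To bound the covariance, use the Schmidt decomposition $\psi=\sum_{i=0,1}\sqrt{\mu_i}\,|i\rangle\otimes\eta_i$, for which $C=2\sqrt{\mu_0\mu_1}$. Put $x_{ij}=\langle\eta_i|(X-\langle X\rangle)|\eta_j\rangle$ and $m=\mu_0x_{00}=-\mu_1x_{11}$. Since $Y_{11}=-Y_{00}$ and $Y_{00}^2+|Y_{01}|^2=1$,

$$|{\rm Cov}(X,Y)|=2\big|mY_{00}+\sqrt{\mu_0\mu_1}\,{\rm Re}(Y_{01}x_{01})\big|\le2\sqrt{m^2+\mu_0\mu_1|x_{01}|^2}.$$

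This vanishes if $\mu_0\mu_1=0$. Otherwise, Bessel's inequality gives

$$\Sigma^2\ge\mu_0x_{00}^2+\mu_1x_{11}^2+|x_{01}|^2=\frac{m^2+\mu_0\mu_1|x_{01}|^2}{\mu_0\mu_1}.$$

In both cases

$$|{\rm Cov}(X,Y)|\le C\,\Sigma, \tag{27}$$

which is a qubit-oscillator version of a relation known for two qubits [14]. It follows that $|\dot\Sigma|\le gC$. For every drive and every quadrature, therefore,

$$g\int_0^TC\,dt\ \ge\ |\Sigma(T)-\Sigma(0)|. \tag{28}$$

### B. The Unentangled Evolutions

Suppose that $\psi=q\otimes\phi$ throughout an open interval on which the drive is continuous. Locally the factors can be chosen differentiable, by taking $q(t)\propto\langle\phi(t_0)|\psi(t)\rangle$. Then $(Q\otimes\Pi)\dot\psi=0$, and so $(Q\otimes\Pi)H\psi=0$.

For $q=x|g\rangle+y|e\rangle$, this condition says that $\phi$ is an eigenvector of $x^2a-y^2a^\dagger$. As $a^\dagger$ has no eigenvectors, $x\ne0$. With $\zeta=-y/x$, the formal eigenvectors are $\exp(\zeta^2a^{\dagger2}/2+\beta a^\dagger)|0\rangle$, and they are normalizable only for $|\zeta|<1$. Hence $\phi$ is a squeezed vacuum with parameter $\zeta^2$, displaced by some amplitude $\alpha$.

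By Eq. (28), all quadrature variances are constant on the interval. They determine $\zeta^2$, so by continuity $\zeta$ is constant. The qubit state is then fixed, which requires $Q H\psi=0$. Taking the overlap with $\phi$ gives $g(\alpha-\zeta^2\alpha^*)=\Delta\zeta$. This equation has a unique solution, so $\alpha$ is constant as well. Finally, the equation $i\dot\alpha=\epsilon+g\langle\sigma^-\rangle$ fixes the drive. We arrive at

$$|\zeta\rangle\propto\big(|g\rangle-\zeta|e\rangle\big)\otimes D(\alpha)\,e^{\zeta^2a^{\dagger2}/2}|0\rangle,\qquad \alpha=\frac\Delta g\frac{\zeta}{1-|\zeta|^2},\qquad \epsilon=\frac{g\zeta}{1+|\zeta|^2}. \tag{29}$$

Conversely, these states are stationary. A local phase rotation makes $\zeta=\tan\theta$ real, with $0\le\theta<\pi/4$. Define $r$ by $e^{2r}=\Omega=1/\cos2\theta$, and let $B=(a-\alpha)\cosh r-(a^\dagger-\alpha)\sinh r$. With $q$ and $p$ as in section II B, and $\epsilon$ as in Eq. (29), the Hamiltonian is exactly

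$$H=\mathcal E+ge^{-r}\big(|p\rangle\langle q|B+|q\rangle\langle p|B^\dagger\big)+|p\rangle\langle p|\,W, \tag{30}$$

where $\mathcal E$ is a number and $W=\Delta\Omega+ge^r\sin2\theta\,(B+B^\dagger)$. Since $B$ annihilates the cavity factor of $|\zeta\rangle$, we have $H|\zeta\rangle=\mathcal E|\zeta\rangle$. At $\Delta=0$ these are the states of Refs. [11,12].

We conclude that *the system is unentangled throughout an interval if and only if it occupies one of the states (29), held by the corresponding constant drive at the bare cavity frequency.* Any other evolution is entangled on a dense open set of times. For $\Delta>0$ the family (29) contains every photon number, with $\Omega^2=1+\bar n/n_{\rm crit}$ as before.

### C. The Cost of Loading the Cavity

Consider all sequences of drives, of arbitrary shape, strength and duration, that take $|g,0\rangle$ to final states converging to $|\zeta\rangle$ up to a phase. Let $I(\zeta)$ be the infimum of $\liminf\int C\,dt$ over these sequences.

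The widest quadrature of $|\zeta\rangle$ has $\Sigma=e^r=\sqrt\Omega$. The variance is lower semicontinuous under convergence of states. This follows from Fatou's lemma applied to $\Sigma^2=\frac12\iint(x-x')^2P(x)P(x')\,dx\,dx'$, where $P$ is the quadrature distribution. Equation (28) then gives $gI(\zeta)\ge\sqrt\Omega-1$.

Slow ramps attain this bound. Let $\theta(\tau)$ be smooth and nondecreasing on $[0,1]$ and constant near both ends, rising from zero to the target angle. Apply $\epsilon(t)=\frac g2\sin2\theta(t/T)$. Appendix C shows that, at fixed $g$ and $\Delta$, the final state converges to $|\zeta\rangle$ as $T\to\infty$, and that

$$gC(t)=\frac{d}{dt}e^{r(t/T)}+O(T^{-2})$$

uniformly in $t$. Integrating, we find

$$\boxed{\ I(\zeta)=\frac{\sqrt\Omega-1}{g}=\frac1g\left[\Big(1+\frac{\bar n}{n_{\rm crit}}\Big)^{1/4}-1\right],\ } \tag{31}$$

where the second form applies for $\Delta>0$. A slower ramp lowers the instantaneous entanglement, but no drive reduces its time integral below this value.

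## IV. IMPLICATIONS AND APPLICATIONS

### A. Qubit Operations

Reference [3] showed that a rotation of the qubit depends on the amplitude and phase of the cavity field. Our results separate this effect into a correctable and an uncorrectable part.

The tilt of the qubit, with excited population $\sin^2\theta=(\Omega-1)/2\Omega$, is a known local rotation and can be absorbed into the gate. The entanglement cannot. A unitary acting on the qubit alone reaches a pure target with probability at most the larger Schmidt weight. For the initial state $|g,0\rangle$, the smallest error is therefore

$$\frac{1-\sqrt{1-C_g^2}}2=\frac{\lambda^2\sinh^2\rho}{\Omega^3}+O(\lambda^3). \tag{32}$$

At a few photons this error is $O(\lambda^6)$ by Eq. (23), whereas the tilt is approximately $\lambda^2\bar n$.

The error (32) can be traded against entanglement during the pulse. By Eq. (17) and lower semicontinuity, the widest quadrature has $\Sigma\ge e^{{\rm artanh}|w|}-o(1)$. The hyperbolic triangle inequality gives $e^{{\rm artanh}|w|}\ge\sqrt\Omega\,e^{-\rho}$. Since $e^{-\rho}+\sinh\rho\ge1$, Eqs. (22) and (28) imply that, as $\lambda\to0$,

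$$g\int_0^tC_g\,dt_1+\frac{\Omega^2}{2\lambda}\,C_g(t)\ \ge\ \sqrt\Omega-1-o(1). \tag{33}$$

This holds for every pulse of the form (5), whatever its final state.

### B. Multilevel Circuits beyond the Rotating Wave Approximation

The qubit purity is used to detect measurement-induced transitions [7], which are often modeled by a classically driven atom with counter-rotating terms retained [15]. The derivation of section II gives the purity expected in the absence of such transitions. In the interaction picture of the cavity, consider

$$H=H_{\rm A}+g\,(ae^{-i\omega_{\rm c}t}+a^\dagger e^{i\omega_{\rm c}t})\,N_{\rm A}+\epsilon a^\dagger+\epsilon^*a, \tag{34}$$

with arbitrary Hermitian matrices $H_{\rm A}$ and $N_{\rm A}$, and a fixed frequency scale $\Delta$.

We let the atomic state depend periodically on an angle $\vartheta$, and set $K_0=(H_{\rm A}-i\omega_{\rm c}\partial_\vartheta)/\Delta$ and $L=e^{i\vartheta}N_{\rm A}$. Any solution of Eq. (1) with these operators gives a solution of Eq. (34) on setting $\vartheta=\omega_{\rm c}t$. Now $E(z)$ is a quasienergy, and $q(\vartheta)$ is a Floquet mode normalized at each $\vartheta$. We must *assume* that $E$ remains a simple eigenvalue along $z(s)$, including at $z=0$.

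Under this assumption the proof of Eq. (17) carries over:

- The operator $K(z)$ has compact resolvent and depends on $z$ through bounded terms, so $q$ and $R$ are smooth in $z$ [16].
- As $R$ inverts an ordinary differential operator with smooth coefficients, every $\Psi_j$ is smooth in $\vartheta$. The residual (16) is thus bounded uniformly in $\vartheta$, and we can apply unitarity after setting $\vartheta=\omega_{\rm c}t$.
- The initial data come from $e^{i\vartheta a^\dagger a}\overline{|k,0\rangle}$. This vector is analytic in $\lambda$ [16], and each Taylor coefficient contains finitely many photons.

Applying Eq. (4) at each instant gives

$$C=\frac{2\lambda}{\sqrt{1-|w|^2}}\,\Big\|\big(1-|q(\vartheta)\rangle\langle q(\vartheta)|\big)\,(wu+v)(\vartheta)\Big\|_{\vartheta=\omega_{\rm c}t}+O(\lambda^2). \tag{35}$$

For the ground state of the undriven Rabi model this reduces to the familiar value $2g/(\omega_{\rm q}+\omega_{\rm c})$. With three or more levels, the projections of $u$ and $v$ can be linearly independent. Wherever they are, no value of the squeezing, and hence no pulse of the form (5), removes the entanglement at order $\lambda$.

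## V. CONCLUSION

We have constructed the state created by a classical cavity drive to all orders in $g/\Delta$, both below and above the critical photon number. Its first correction already has a smaller order of error than any dressed squeezed state, and it determines the concurrence. For a ground state qubit, the entanglement measures the mismatch between the squeezing of the field and the squeezing selected by the qubit. We have also shown exactly that entanglement is absent only for one family of stationary states, and we have found the minimum time-integrated concurrence needed to reach them.

All of these results neglect dissipation. Those of section III are exact for the Jaynes-Cummings model. The others are asymptotic, and we have not evaluated their error constants, which can be large for long pulses or near narrow multiphoton resonances. Including cavity decay is the natural next step.

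## APPENDIX A: THE FEW-PHOTON LIMIT

Write $f=Af_1$, with $f_1$ fixed and $A\in[0,1]$ an independent parameter. The few-photon scaling is $A=\lambda$. All the ordinary differential equations of section II A depend smoothly on $A$. The estimates there are therefore uniform in $A$, and each $\Psi_j$ is smooth in $A$. At $A=0$ the exact solution is $|g,0\rangle$, so $\Psi_j=O(A)$ for $j\ge1$.

Equations (15), (21) and (26) give $\zeta,c_1=O(A)$, $w=O(A^2)$ and $c_3=O(A^3)$. In particular $\Psi_1^\perp=O(A^2)$. By Eqs. (9) and (20),

$$\Psi_2^\perp=(iRq'-c_1p)\otimes\phi_0+O(A^2),$$

so that $\Pi\Psi_2^\perp=O(A^2)$.

Now set $A=\lambda$ and use Eq. (17) with $M=3$. The deviation $\delta=\Psi-\Psi_0$ satisfies $\|\delta\|=O(\lambda^2)$ and $(Q\otimes\Pi)\delta=\lambda\Psi_1^\perp+O(\lambda^4)$. Equation (4) then gives $C_g=2\lambda|w-z^2|+O(\lambda^4)$.

To the required accuracy, Eq. (21) reads $iz'=f-z+O(A^3)$ and

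$$(w-z^2)'=2i(w-z^2)-(z^2)'+O(A^4).$$

Integration gives Eq. (23).

For a piecewise smooth pulse we must add the jumps of $\Psi^{[N]}$. At a break point, $\Psi_2$ jumps by $iR(q'_+-q'_-)\otimes\phi_0$, which has norm $|\delta f|\,[1+O(A^2)]$. Higher orders jump by $O(A)$. The state therefore acquires an error of at most $\lambda^3|\delta\epsilon|/\chi+O(\lambda^4)$. By Eq. (4), the concurrence changes by at most twice this amount.

## APPENDIX B: OVERLAP WITH THE DRESSED COHERENT AND SQUEEZED STATES

The isometry (2) can be written as

$$J=|g\rangle F(\lambda^2a^\dagger a)-|e\rangle\,\lambda a\,G(\lambda^2a^\dagger a).$$

Here $F(x)^2=(1+\Omega_x)/2\Omega_x$ and $G(x)^2=2/[\Omega_x(1+\Omega_x)]$, with $\Omega_x=\sqrt{1+4x}$. Both $F$ and $G$ have bounded second derivatives on $[0,\infty)$.

Conjugation by $D=D(z/\lambda)$ replaces $\lambda a$ by $z+\lambda a$, and $\lambda^2a^\dagger a$ by $|z|^2+\lambda(z^*a+za^\dagger)+\lambda^2a^\dagger a$. By Taylor's theorem and the spectral theorem, on the vectors $\Psi_0$ and $\Psi_1$ we have

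$$D^\dagger J^\dagger D=\langle q|+\lambda\,(\text{terms linear in }a,a^\dagger)+O(\lambda^2).$$

The linear terms map $\phi_0$ to a multiple of $a^\dagger\phi_0$. Up to a phase, Eq. (17) therefore gives

$$\eta:=D^\dagger J^\dagger\psi=\phi_0+\lambda(\tilde c_1a^\dagger+c_3a^{\dagger3})\phi_0+O(\lambda^2),\qquad\|\eta\|\le1,$$

for some bounded $\tilde c_1$. The quantities $\mathcal F_{\rm coh}$ and $\mathcal F_{\rm sq}$ are the largest squared overlaps of $\eta$ with coherent states and with pure Gaussian states.

For a coherent state $|\beta\rangle$,

$$|\langle\beta|\phi_0\rangle|^2=\sqrt{1-|w|^2}\;e^{-|\beta|^2+{\rm Re}(w\beta^{*2})}.$$

This is largest at $\beta=0$, which proves the first line of Eq. (25).

For the second line, $\|\eta\|\le1$ implies $1-\mathcal F_{\rm sq}\ge\inf\|\eta-\gamma\|^2$, where $\gamma$ runs over complex multiples of Gaussian states. We use the number basis of $b=(a-wa^\dagger)/\sqrt{1-|w|^2}$, whose vacuum is $\phi_0$. Since $a^\dagger=(b^\dagger+w^*b)/\sqrt{1-|w|^2}$, the three-quantum amplitude of $\eta$ has modulus $\lambda m_3+O(\lambda^2)$, where

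$$m_3=\sqrt6\,|c_3|\,(1-|w|^2)^{-3/2}.$$

Write $\gamma=\kappa\exp(\beta_1b^\dagger+\beta_2b^{\dagger2})\phi_0$, and suppose that $\|\eta-\gamma\|\le\lambda m_3$. Comparing the amplitudes for zero, one and two quanta gives $\kappa=1+O(\lambda)$ and $\beta_1,\beta_2=O(\lambda)$. The three-quantum amplitude of $\gamma$, which is $\sqrt6\,\kappa(\beta_1\beta_2+\beta_1^3/6)$, is then $O(\lambda^2)$. Hence $\|\eta-\gamma\|\ge\lambda m_3-O(\lambda^2)$ for every $\gamma$, as required.

Finally, consider a dressed coherent state with fixed $\alpha$. Its components along $|g\rangle$ and $|e\rangle$ are $F(\lambda^2a^\dagger a)|\alpha\rangle$ and $-\lambda\alpha\,G(\lambda^2aa^\dagger)|\alpha\rangle$. The concurrence is twice the area spanned by these two vectors. Since $F=1-x/2+O(x^2)$ and $G=1-3x/2+O(x^2)$, the part of the second vector orthogonal to the first has leading norm $\lambda^3|\alpha|\,\|(a^\dagger a-\bar n)|\alpha\rangle\|=\lambda^3\bar n$. This gives $C=2\lambda^3\bar n$ at leading order.

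## APPENDIX C: CONCURRENCE DURING A SLOW RAMP

In this appendix a prime denotes $d/d\tau$, with $\tau=t/T$. At each $\tau$ the Hamiltonian has the form (30). Let $|m_B\rangle=D(\alpha)e^{r(a^{\dagger2}-a^2)/2}|m\rangle$ be the number states of $B$. We call a vector *finite* if it is a finite combination of the $q\otimes|m_B\rangle$ and $p\otimes|m_B\rangle$ with coefficients smooth in $\tau$. The derivative of a finite vector is finite.

Let $\Xi_0=q\otimes|0_B\rangle$. For any finite $x=q\otimes x_q+p\otimes x_p$ orthogonal to $\Xi_0$, the equation $(H-\mathcal E)y=x$ has a unique finite solution orthogonal to $\Xi_0$. To see this, write it in components:

$$ge^{-r}B^\dagger y_p=x_q,\qquad ge^{-r}By_q=x_p-Wy_p. \tag{C1}$$

The first equation fixes $y_p$, because $x_q$ has no vacuum component. The second then fixes $y_q$ up to a multiple of $|0_B\rangle$. No assumption about a spectral gap is needed.

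Differentiating $\Xi_0$ gives

$$\Xi_0'=-\theta'\,p\otimes|0_B\rangle+q\otimes\Big(\alpha'e^{-r}|1_B\rangle+\frac{r'}{\sqrt2}|2_B\rangle\Big),$$

which is orthogonal to $\Xi_0$. We solve $(H-\mathcal E)y=i\Xi_0'$ and set

$$\Xi_1=y-\Xi_0\int_0^\tau\langle\Xi_0|y'\rangle\,d\tau_1 .$$

Then $\Xi_1'$ is orthogonal to $\Xi_0$, so we can also solve $(H-\mathcal E)\Xi_2=i\Xi_1'$. Both $\Xi_1$ and $\Xi_2$ vanish near $\tau=0$.

The vector $e^{-i\int\mathcal E\,dt}(\Xi_0+\Xi_1/T+\Xi_2/T^2)$ starts at $|g,0\rangle$. It solves the Schrödinger equation with a residual of norm $\|\Xi_2'\|/T^3$, so it stays within $O(T^{-2})$ of the true state for $0\le t\le T$. In particular, the final state converges to $|\zeta\rangle$ up to a phase.

By Eq. (C1), the $p$ component of $\Xi_1$ is

$$y_p=\frac ig\Big(\alpha'|0_B\rangle+\frac{r'e^r}{2}|1_B\rangle\Big).$$

Only the second term survives the projection $\Pi$. Since $r'\ge0$, Eq. (4) gives

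$$C(t)=\frac{r'e^r}{gT}+O(T^{-2}),$$

which is the formula used in section III C.

## REFERENCES

[1] E. T. Jaynes and F. W. Cummings, Proc. IEEE **51**, 89 (1963).

[2] A. Blais, A. L. Grimsmo, S. M. Girvin, and A. Wallraff, Rev. Mod. Phys. **93**, 025005 (2021).

[3] L. C. G. Govia and F. K. Wilhelm, Phys. Rev. A **93**, 012316 (2016); arXiv:1506.04997.

[4] E. A. Sete, A. Galiautdinov, E. Mlinar, J. M. Martinis, and A. N. Korotkov, Phys. Rev. Lett. **110**, 210501 (2013).

[5] M. Khezri, E. Mlinar, J. Dressel, and A. N. Korotkov, *Measuring a transmon qubit in circuit QED: dressed squeezed states*, arXiv:1606.04204.

[6] M. Khezri and A. N. Korotkov, *Hybrid phase-space–Fock-space approach to evolution of a driven nonlinear resonator*, arXiv:1707.01593.

[7] K. N. Nesterov and I. V. Pechenezhskiy, *Measurement-induced state transitions in dispersive qubit readout schemes*, arXiv:2402.07360.

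[8] G. A. Hagedorn, Commun. Math. Phys. **77**, 1 (1980); Ann. Math. **124**, 571 (1986).

[9] E. K. Twyeffort Irish and A. D. Armour, Phys. Rev. Lett. **129**, 183603 (2022); H. F. A. Coleman, R. A. Morrison, A. D. Armour, and E. K. Twyeffort, arXiv:2604.09314.

[10] J. Luneau, B. Douçot, and D. Carpentier, *Topological dynamics of adiabatic cat states*, arXiv:2211.13502.

[11] P. Alsing, D.-S. Guo, and H. J. Carmichael, Phys. Rev. A **45**, 5135 (1992).

[12] J. Chen, D. Konstantinov, and K. Mølmer, *Adiabatic preparation of squeezed states of oscillators and large spin systems coupled to a two-level system*, arXiv:1808.03770.

[13] P. Rungta, V. Bužek, C. M. Caves, M. Hillery, and G. J. Milburn, Phys. Rev. A **64**, 042315 (2001).

[14] F. Verstraete, M. Popp, and J. I. Cirac, Phys. Rev. Lett. **92**, 027901 (2004).

[15] M. F. Dumas *et al.*, Phys. Rev. X **14**, 041023 (2024).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Ch. VII. We use the fact that an isolated simple eigenvalue, its eigenprojection and its reduced resolvent depend analytically on the strength of a relatively bounded perturbation.
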